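\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Log canonical centres in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\Delta)$ be a log canonical pair over a perfect field of characteristic $p>0$ which has dimension at most four or admits a log resolution. We show that intersections of log canonical centres are unions of log canonical centres, and that minimal centres are normal up to a universal homeomorphism. There is no restriction on $p$.
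\end{abstract}

\section{Introduction}\label{intro}

Let $k$ be a perfect field of characteristic $p>0$ and $(X,\Delta)$ a log canonical (lc) pair over $k$.\footnote{Varieties are integral, separated and of finite type over $k$. A pair consists of a normal variety $X$ and an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. It is lc if the log discrepancy $a(E;X,\Delta)$ is non-negative for all divisors $E$ over $X$. An lc place is a divisor with $a(E;X,\Delta)=0$, and an lc centre is the centre on $X$ of an lc place.} Inductive arguments in birational geometry often pass from $X$ to one of its lc centres. In characteristic zero they rest on two facts: the lc centres are closed under taking components of intersections, and the minimal ones are normal. These are due to Kawamata \cite{kawamata} if $X$ carries a klt boundary and to Ambro \cite{ambro} in general, see also \cite[Theorem 9.1]{fujino}.

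The proofs depend on vanishing theorems of Kodaira type, which are false over $k$. The second fact is itself false over $k$: Cascini and Tanaka \cite{ct} for $p=2$ and Bernasconi \cite{bernasconi} for $p\ge 3$ found non-normal minimal centres. This leaves the question whether the first fact and the topological part of the second one survive. Our main result is the following.

\begin{theorem}\label{1}
Assume that $\dim X\le 4$ or that $(X,\Delta)$ admits a log resolution. Then every irreducible component of an intersection of lc centres is an lc centre, and the normalization of a minimal lc centre is a universal homeomorphism.
\end{theorem}

For threefolds, mostly with $p>5$, results of this kind have been deduced from the minimal model program, see \cite{dh,hw,fw,ap}. In any dimension, Schwede \cite{schwede} established the analogous properties for the centres of $F$-purity of an $F$-pure pair. However, an lc pair need not be $F$-pure, and a centre of $F$-purity need not be an lc centre. We know of no earlier result covering all lc pairs in some dimension $\ge4$, even if resolution of singularities is granted.

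Our proof uses neither vanishing theorems nor the minimal model program. In Section \ref{disc} we attach to an lc place $E$ and a real valuation $w$ of its function field $k(E)$ a log discrepancy $A_E(w)$, by means of the Cartier operator. A \emph{contraction} is a projective morphism of varieties $f:X\to Z$ with $f_*\cO_X=\cO_Z$. Section \ref{valuative} is devoted to the following statement, which needs no hypothesis on the dimension or on resolutions.

\begin{theorem}\label{2}
Let $f:X\to Z$ be a contraction such that $-(K_X+\Delta)$ is $f$-nef. Let $E,E'$ be lc places whose centres $V,V'$ both meet the fibre over $z\in Z$. Then there is a valuation $w$ of $k(E)$ with $A_E(w)\le 0$ whose centre on $V$ meets this fibre and is mapped by $f$ into $f(V')$.
\end{theorem}

In Section \ref{divisorial} we return from valuations to divisors. Call the image under $f$ of an lc centre an \emph{$f$-centre}, and consider the following condition on a point $z\in Z$:
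\begin{equation}\tag{R}\label{R}
\dim X-\dim\overline{\{z\}}\le 4,\quad\text{or $(X,\Delta)$ admits a log resolution.}
\end{equation}

\begin{theorem}\label{3}
Let $f:X\to Z$ be a contraction such that $-(K_X+\Delta)$ is $f$-nef, and let $z\in Z$ lie on some $f$-centre and satisfy \eqref{R}. Then there is a smallest $f$-centre through $z$, and it is geometrically unibranch at $z$.
\end{theorem}

Theorem \ref{1} follows on taking for $f$ the identity. In characteristic zero, for $K_X+\Delta$ numerically trivial over $Z$, compare Koll\'ar's theory of crepant log structures \cite[Section 4.4]{kollar}.

We have not been able to remove condition \eqref{R}. It enters at a single point, in Proposition \ref{smaller}, where the valuation of Theorem \ref{2} is replaced by a divisor. This requires a resolution of $E$ rather than of $X$, which is why we reach dimension four. In dimension five and more, our statements about lc centres are unconditional only at points of codimension at most four.

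\medskip
\noindent\textbf{Attributions.} That Frobenius controls discrepancies goes back to Hara and Watanabe \cite{haraw}, and Canton \cite{canton} used it to define log discrepancies of arbitrary valuations. The definition in Section \ref{disc} is a variant of his. Proposition \ref{zorn} adapts the classical construction of multiplicative seminorms, cf.\ \cite[Section 1.3.2]{bgr} and \cite[Theorem 1.2.1]{berkovich}. The idea of combining two valuations into one filtration with controlled log discrepancy appears, in characteristic zero and with multiplier ideals, in the work of Xu and Zhuang \cite{xz}.

\section{A log discrepancy for real valuations}\label{disc}

We write $B^\infty$ for the perfect closure of a domain $B$ of characteristic $p$, and $q$ always denotes a power of $p$. Valuations are real-valued and trivial on $k$; the trivial valuation is allowed. They extend uniquely to perfect closures.

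Let $K$ be the function field of a variety of dimension $n$. A \emph{divisor of $K$} is a prime divisor $E$ on some normal model, identified with the valuation $\ord_E$. If $x=(x_1,\dots,x_n)$ is a $p$-basis of $K$, then the monomials $x^\alpha$ with $\alpha\in(\Z[1/p]\cap[0,1))^n$ form a $K$-basis of $K^\infty$. Let
\[ \Phi_x:K^\infty\to K \]
be the $K$-linear map taking the coefficient of $x^0=1$, and put
\[ \omega_x:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\in\Omega^n_{K/k}. \]
The Cartier operator on $\Omega^n_{K/k}$ does not depend on coordinates \cite[Theorem 7.2]{katz}, and for $q=p^e$ its $e$-th power sends $g\omega_x$ to $\Phi_x(g^{1/q})\omega_x$. Hence, if $y$ is a second $p$-basis and $\omega_x=J\omega_y$, then
\begin{equation}\label{change}
\Phi_x(g)=J^{-1}\,\Phi_y(gJ^{1/q})\qquad\text{for all }g\in K^{1/q}.
\end{equation}

Let $T$ be a regular local ring, essentially of finite type over $k$, with fraction field $K$. A regular system of parameters, followed by lifts of a $p$-basis of the residue field, is a $p$-basis of $K$ whose differentials form a basis of $\Omega_{T/k}$. We call such a $p$-basis \emph{adapted} to $T$, or to $E$ if $T$ is the valuation ring of a divisor $E$.

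Assume that $x$ is adapted to $E$, and write $v=\ord_E$ and $L=k(E)$. Residues are denoted by a bar, so that $\bar x=(\bar x_2,\dots,\bar x_n)$ is a $p$-basis of $L$. With a variable $\xi$, the \emph{initial form} of $0\ne g\in K^\infty$ is
\[ \init(g):=\overline{g\,x_1^{-v(g)}}\cdot\xi^{v(g)}\in L(\xi)^\infty. \]
It is multiplicative in $g$. Since $(\xi,\bar x)$ is a $p$-basis of $L(\xi)$, the initial forms of the non-zero terms in $g=\sum g_\alpha x^\alpha$ cannot cancel. Therefore
\begin{equation}\label{orth}
v(\Phi_x(g))\ge v(g),\qquad\text{and}\qquad \Phi_{(\xi,\bar x)}(\init(g))\text{ is either $0$ or }\init(\Phi_x(g)).
\end{equation}

For a valuation $w$ of $K$ and any $p$-basis $x$, put
\[ \|\Phi_x\|_w:=\sup_{0\ne g\in K^\infty}\bigl(w(g)-w(\Phi_x(g))\bigr). \]
This lies in $[0,\infty]$ because $\Phi_x(1)=1$.

\begin{prop}\label{order}
\begin{itemize}
\item[i)] For $0\neq\omega\in\Omega^n_{K/k}$, the quantity $\ell_w(\omega):=w(\omega/\omega_x)+\|\Phi_x\|_w$ is independent of $x$.
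\item[ii)] For every divisor $E$ of $K$ we have $\ell_{\ord_E}(\omega)=\ord_E(\omega)+1$.
\item[iii)] For every divisor $E$, every $p$-basis $x$ and every $0\ne g\in K^\infty$,
\[ \ord_E\Phi_x(g)\ge\ord_E(g)-\ord_E(\omega_x)-1. \]
The inequality is strict unless $\omega_x$ has a pole along $E$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\omega_x=J\omega_y$. For fixed $g$, formula \eqref{change} holds for all large $q$. Letting $q\to\infty$ gives $\|\Phi_x\|_w\le\|\Phi_y\|_w+w(J)$, and $i)$ follows by symmetry. Now take $y$ adapted to $E$. Then $\|\Phi_y\|_{\ord_E}=0$ by \eqref{orth} and $\ord_E(\omega_y)=-1$, whence $ii)$. Moreover $\ord_E(J)=\ord_E(\omega_x)+1=\|\Phi_x\|_{\ord_E}\ge0$, while \eqref{change} and \eqref{orth} give
\[ \ord_E\Phi_x(g)\ge\ord_E(g)-(1-1/q)\ord_E(J) \]
for $g\in K^{1/q}$. This proves $iii)$.
\end{proof}

Now let $(X,\Delta)$ be a pair with function field $K$, and $E$ a divisor over $X$ with $a(E;X,\Delta)=0$ and centre $V$. Again write $v=\ord_E$ and $L=k(E)$. Choose $\omega\in\Omega^n_{K/k}$ with a simple pole along $E$, and put $D:=\dv(\omega)+\Delta$. For every divisor $G$ over $X$,
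\begin{equation}\label{logdisc}
a(G;X,\Delta)=\ord_G(\omega)+1-\ord_G(D).
\end{equation}
In particular $v(D)=0$. Let $w$ be a valuation of $L$ which is centred at a point $\eta\in V$. If $m>0$ is such that $mD$ is Cartier and $\sigma$ is a local equation of $mD$ at $\eta$, then $v(\sigma)=0$. We define
\[ A_E(w):=\ell_w(\Res_E\omega)-\tfrac1m\,w(\bar\sigma), \]
where $\Res_E$ is the Poincar\'e residue. This does not depend on $m$, $\sigma$ or $\omega$. Note that $\Res_E\omega_x=\omega_{\bar x}$ whenever $x$ is adapted to $E$.

\begin{lemma}\label{adj}
Let $F$ be a divisor of $L$ centred at $\eta\in V$. There is a divisor $G$ over $X$, centred at $\eta$, such that
\begin{itemize}
\item[a)] $a(G;X,\Delta)=A_E(\ord_F)$;
\item[b)] for some uniformizer $y_1$ of $v$ and all $0\ne g\in\cO_{X,\eta}$,
\[ v(g)\le\ord_G(g)\le v(g)+\ord_F\Bigl(\overline{g\,y_1^{-v(g)}}\Bigr). \]
\end{itemize}
\end{lemma}

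\begin{proof}
Let $\cO\subseteq K$ be the rank two valuation ring composed of $E$ and $F$. It dominates $\cO_{X,\eta}$. Adjoin to $\cO_{X,\eta}$ finitely many elements of $\cO$ whose residues include transcendence bases of $L$ and of $k(F)$, normalize, and localize at the centre of $\cO$. The result is an excellent normal local domain of dimension two on whose spectrum $E$ is a divisor.

By resolution of excellent surfaces \cite{lipman}, followed by blow-ups of points, we can pass to a regular proper model on which $E$, the divisor of $\omega$ and the divisor of $\sigma$ together have simple normal crossings. Let $T$ be the local ring at the centre of $\cO$ on this model. It has dimension two, and has regular parameters $y_1,y_2$ such that $E$ is given by $y_1=0$ and these divisors are supported on $y_1y_2=0$. The discrete valuation ring $T/(y_1)$ of $L$ is dominated by the valuation ring of $F$, hence equal to it.

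Extend $y_1,y_2$ to a $p$-basis $y$ adapted to $T$ and write $\omega=J\omega_y$. Since $v(J)=v(\sigma)=0$, the element $J^m/\sigma$ is a unit of $T$ times $y_2^{j}$ for some $j\in\Z$. As $y$ is adapted to $E$ and $\bar y$ is adapted to $F$, we get $A_E(\ord_F)=j/m$. Let $G$ be the exceptional divisor of the blow-up of the closed point of $\Spec T$. The form $\omega_y$ has a simple pole along $G$, so $a(G;X,\Delta)=j/m$ by \eqref{logdisc}. This is $a)$. Finally, $\ord_G$ is the order function of $T$, and the order of an element of $T$ is at most that of its image in $T/(y_1)$. Applying this to $g\,y_1^{-v(g)}\in T$ gives $b)$.
\end{proof}

\section{Valuative results}\label{valuative}

Let $B$ be a domain of characteristic $p$. By a \emph{filtration} on $B^\infty$ we mean a function $\chi:B^\infty\to[0,\infty]$ with $\chi(0)=\infty$, $\chi(1)=0$ and
\[ \chi(g+h)\ge\min\{\chi(g),\chi(h)\},\qquad\chi(gh)\ge\chi(g)+\chi(h),\qquad\chi(g^p)=p\,\chi(g). \]
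Then $\chi(g^j)=j\chi(g)$ for all $j\ge1$, as one sees by writing $g^q=g^jg^{q-j}$ with $q>j$. Given a set $\cS$ of $B$-linear maps $B^\infty\to B$, we call $\chi$ \emph{$\cS$-stable} if $\chi(\varphi(g))\ge\chi(g)$ for all $\varphi\in\cS$ and all $g\in B^\infty$.

\begin{prop}\label{zorn}
Let $\chi$ be an $\cS$-stable filtration and $c\in B$ an element with $\chi(c)<\infty$. There is an $\cS$-stable filtration $w\ge\chi$ such that $w(c)=\chi(c)$ and $w(gh)=w(g)+w(h)$ for all $g,h\in B^\infty$.
\end{prop}

\begin{proof}
For an $\cS$-stable filtration $\psi$ and $h\in B$ with $\psi(h)<\infty$, put
\[ \psi_h(g):=\lim_{j\to\infty}\bigl(\psi(h^jg)-j\,\psi(h)\bigr). \]
The sequence is non-decreasing, so the limit exists in $[0,\infty]$ and $\psi_h\ge\psi$. The axioms of a filtration pass to the limit; for the last two, use the indices $2j$ and $pj$. The filtration $\psi_h$ is $\cS$-stable since $h^j\varphi(g)=\varphi(h^jg)$, and it satisfies $\psi_h(hg)=\psi(h)+\psi_h(g)$.

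Consider the set of $\cS$-stable filtrations $\psi\ge\chi$ such that $\psi(cg)=\chi(c)+\psi(g)$ for all $g$. It contains $\chi_c$, and it is closed under suprema of chains and under $\psi\mapsto\psi_h$. Let $w$ be a maximal element. Then $w(c)=\chi(c)$. If $h\in B$ and $w(h)<\infty$, then $w_h=w$, so $w(hg)=w(h)+w(g)$ for all $g$. If $w(h)=\infty$, both sides are infinite. The case $h\in B^\infty$ follows by taking $q$-th powers.
\end{proof}

We also need Izumi's theorem in the form proved by Rees \cite{rees}, see also \cite{hs}: \emph{if $T$ is a normal local domain, essentially of finite type over a field, and $u,u'$ are divisorial valuations of its fraction field centred at the maximal ideal, then $u'\le Cu$ on $T\setminus\{0\}$ for some constant $C$.}

The next result contains Theorem \ref{2}.

\begin{theorem}\label{val}
Let $(X,\Delta)$ be a pair and $f:X\to Z$ a contraction such that $-(K_X+\Delta)$ is $f$-nef. Let $E,E'$ be divisors over $X$ of log discrepancy zero whose centres $V,V'$ meet the fibre over $z\in Z$. There is a valuation $w$ of $k(E)$, centred at a point $\eta\in V$, such that
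\begin{itemize}
\item[a)] $z\in\overline{\{f(\eta)\}}\subseteq f(V')$;
\item[b)] $A_E(w)\le0$;
\item[c)] if $-(K_X+\Delta)$ is $f$-ample and $\eta\notin V'$, then $A_E(w)<0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\cO_z:=\cO_{Z,z}$ and replace $X$ by $X\times_Z\Spec\cO_z$, which still contains the generic points of $V$ and $V'$. Write $K=k(X)$, $L=k(E)$, $v=\ord_E$ and $v'=\ord_{E'}$. Fix a $p$-basis $x=(x_1,\dots,x_n)$ adapted to $E$, and put $\omega=\omega_x$, $\Phi=\Phi_x$ and $D=\dv(\omega)+\Delta$. Choose a Cartier divisor $H$ on $X$, very ample over $\cO_z$, whose support does not contain $V$. The graded ring
\[ R:=\bigoplus_{d\ge0}H^0(X,dH)\,t^d\subseteq K[t] \]
is normal and finitely generated over $R_0=\cO_z$, and has fraction field $K(t)$. The non-zero homogeneous elements of $R^\infty$ are the $gt^d$ with $0\le d\in\Z[1/p]$, $0\neq g\in K^\infty$ and $\dv(g)+dH\ge0$.

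\medskip\noindent\emph{Step 1: a filtration.} Put $\Lambda:=L(\xi,t)$ and let $B\subseteq L[\xi,t]$ be the additive span of the elements $\init(g)t^d$ with $0\ne gt^d\in R$. It is a bigraded subring containing the image of $\cO_z$ in $L$. Its fraction field is $\Lambda$, since every element of $K$ is a quotient of two sections of some $dH$ and $R_1\ne0$. If $v(g)=v(g')$, then $\init(g)+\init(g')$ is zero or equal to $\init(g+g')$. Hence the non-zero bihomogeneous elements of $B^\infty$ are exactly the $\init(g)t^d$ with $0\ne gt^d\in R^\infty$. For such an element $b$ put
\[ \chi(b):=\sup\bigl\{v'(g)+d\,v'(H)\ \big|\ 0\ne gt^d\in R^\infty,\ \init(g)t^d=b\bigr\}\in[0,\infty]. \]
For arbitrary $b\neq0$ let $\chi(b)$ be the minimum over the non-zero bihomogeneous components, and put $\chi(0)=\infty$. All axioms of a filtration are immediate except $\chi(1)=0$. As $\chi(1)=p\chi(1)$, this one follows from the next step.

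\medskip\noindent\emph{Step 2: $\chi(b)<\infty$ for $b\ne0$.} If $z$ is the generic point of $f(V)$, put $G:=E$. Otherwise take a model of $L$ proper over $V$, blow up the preimage of $z$ and normalize. This yields a divisor $F$ of $L$ centred over $z$, and we let $G$ be given by Lemma \ref{adj}. Construct $G'$ from $E'$ in the same way. Define a valuation $u$ of $K(t)$ by
\[ u\Bigl(\sum g_dt^d\Bigr):=\min_d\bigl(\ord_G(g_d)+d\ord_G(H)+d\bigr), \]
and define $u'$ likewise from $G'$. Both are discrete with residue fields of transcendence degree $n$ over $k$, hence divisorial. Both are centred at the maximal ideal $\mathfrak m$ of $R$ generated by the maximal ideal of $\cO_z$ and the elements of positive degree. By Izumi's theorem for $R_{\mathfrak m}$ we have $u'\le Cu$ on $R$, hence on $R^\infty$.

Let $0\ne gt^d\in R^\infty$. Multiplying $g$ by the $d$-th power of a local equation of $H$ and taking a $q$-th power, we may apply Lemma \ref{adj}, $b)$. Its first inequality, for $E'$, gives $v'(g)+d\,v'(H)\le u'(gt^d)$. Its second inequality, for $E$, bounds $u(gt^d)$ by a number which depends only on $\init(g)$ and $d$. These two assertions are trivial if $G'=E'$ or $G=E$, respectively. Thus $\chi(\init(g)t^d)<\infty$.

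\medskip\noindent\emph{Step 3: operators.} Let $N$ be the reduced divisor of poles of $\omega$ on $X$. Call $(r,\nu)$, with $0\neq r\in K^\infty$ and $-1<\nu\in\Z[1/p]$, \emph{admissible} if the $\Q$-Cartier divisor
\[ M:=\dv(r)+\nu H-D \]
is effective and its support contains $N$. Since $H$ is ample, there is $0\ne g_0t^{e}\in R$ with
\[ P:=\dv(g_0)+eH\ge|D|+N, \]
where $|D|$ arises from $D$ by taking absolute values of the coefficients. In particular $(g_0,e)$ is admissible.

Let $\Psi:\Lambda^\infty\to\Lambda$ be the projection belonging to the $p$-basis $(\xi,\bar x,t)$. For admissible $(r,\nu)$ put
\[ \rho:=\init(r)t^\nu,\qquad \varphi(b):=\Psi(\rho b)\quad(b\in B^\infty). \]
We claim that the $B$-linear map $\varphi$ takes values in $B$ and that $\chi(\varphi(b))\ge\chi(b)$.

It suffices to treat $b=\init(g)t^d$ with $gt^d\in R^\infty$ and $\varphi(b)\ne0$. Then $d+\nu$ is an integer, which is non-negative as $\nu>-1$, and $\varphi(b)=\init(\Phi(rg))\,t^{d+\nu}$ by \eqref{orth}. Let $Q$ be a prime divisor on $X$, and denote coefficients along $Q$ by a subscript. By Proposition \ref{order}, $iii)$,
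\[ \ord_Q\Phi(rg)+(d+\nu)H_Q\ \ge\ (\ord_Q(g)+dH_Q)+M_Q+\Delta_Q-1. \]
Either this inequality is strict, or $Q$ is a component of $N$ and $M_Q>0$. In both cases the left side is an integer greater than $-1$. So $\Phi(rg)t^{d+\nu}\in R$ and $\varphi(b)\in B$. Next, $\ord_{E'}(\omega)+1=v'(D)$ by \eqref{logdisc}, so the same proposition applied to $E'$ gives
\[ v'(\Phi(rg))+(d+\nu)v'(H)\ \ge\ v'(g)+d\,v'(H)+v'(M)\ \ge\ v'(g)+d\,v'(H). \]
Taking the supremum over all $g$ which represent $b$ proves the claim. Thus $\chi$ is stable for the set $\cS$ of all these maps $\varphi$.

\medskip\noindent\emph{Step 4: a valuation.} Choose a normal affine scheme $\Spec T$, birational and of finite type over $X$, on which $E$ appears as a divisor. After shrinking, $x_1$ generates the ideal of $E$ and the pull-back of $H$ is zero. Then $B\subseteq B':=(T/x_1T)[\xi,t]$. The ring $B'$ is finitely generated over the image of $\cO_z$ and has the same fraction field as $B$. Hence $B[1/c]=B'[1/c]$ for some $0\ne c\in B$, and this ring is noetherian with finite Frobenius.

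Fix one $\varphi_0\in\cS$, with corresponding element $\rho_0$. Replacing $c$ by a multiple, we may assume that $\xi,\bar x_2,\dots,\bar x_n,t$ are units of $B[1/c]$ and form a $p$-basis of this ring, and that $\rho_0$ is a unit of $B[1/c]^\infty$. Apply Proposition \ref{zorn} to $\chi$ and $c$ to obtain $w$.

We show that the prime ideal $\mathfrak p:=\{b\in B\mid w(b)=\infty\}$, which does not contain $c$, is zero. Let $b\in\mathfrak p$ and expand $b^{1/q}$ in the monomial basis of $B[1/c]^{1/q}$ over $B[1/c]$. Each coefficient is of the form $\Psi(b^{1/q}\mu^{-1})$ for a monomial $\mu$. Writing $\rho_0^{-1}\mu^{-1}=c^{-j}b_1$ with $b_1\in B^\infty$, we see that it equals $c^{-j}\varphi_0(b^{1/q}b_1)$. By stability it lies in $\mathfrak pB[1/c]$. So $b\in\mathfrak p^qB[1/c]$ for all $q$, and $b=0$ by Krull's intersection theorem.

Thus $w$ extends to a valuation of $\Lambda^\infty$. It is non-negative on $B$, hence trivial on $k$, and its restriction to $L$ is centred at a point $\eta\in V$ because $V$ is proper over $\cO_z$. The point $f(\eta)$ lies in $\Spec\cO_z$, so it specializes to $z$. Let $0\neq g\in\cO_z$ vanish on $f(V')$. Either $v(g)>0$, or $v(g)=0$ and $w(\bar g)\ge\chi(\bar g)\ge v'(g)>0$. In both cases $g$ vanishes at $\eta$. This proves $a)$.

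\medskip\noindent\emph{Step 5: the log discrepancy.} By $B$-linearity, the inequality $w(\Psi(\rho b))\ge w(b)$ extends to all $b\in\Lambda^\infty$. Taking $b=\rho^{-1}g$ with $g\in L^\infty$, and noting that $\Psi$ restricts to $\Phi_{\bar x}$ on $L^\infty$, we find
\begin{equation}\label{bound}
\ell_w(\Res_E\omega)=\|\Phi_{\bar x}\|_w\le w(\init(r)t^\nu)\qquad\text{for all admissible }(r,\nu).
\end{equation}

Let $h$ be a local equation of $H$ at $\eta$. Then $v(h)=0$, and we put $\tau:=w(t)-w(\bar h)$. Let $\lambda>-1$ be a rational number such that $\lambda H-D$ is ample. Choose $m>0$ such that $m\lambda\in\Z$, $mD$ is Cartier and $m(\lambda H-D)$ is globally generated. There is $s\in K^\times$ such that $\dv(s)+m(\lambda H-D)$ is effective and does not pass through $\eta$. Then $\sigma:=sh^{m\lambda}$ is a local equation of $mD$ at $\eta$, and $v(s)=0$.

Take positive $\theta,\varepsilon\in\Z[1/p]$ with $\varepsilon\ge|\theta m-1|$, and put
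\[ r:=s^\theta g_0^\varepsilon,\qquad\nu:=\theta m\lambda+\varepsilon e. \]
Then $\nu>-1$ if $\theta$ is close to $1/m$, and
\[ M=\theta\bigl(\dv(s)+m(\lambda H-D)\bigr)+(\theta m-1)D+\varepsilon P\ \ge\ \varepsilon N. \]
So $(r,\nu)$ is admissible. Furthermore
\[ w(\init(r)t^\nu)=\theta\bigl(w(\bar\sigma)+m\lambda\tau\bigr)+\varepsilon\,w(\init(g_0)t^e). \]
Letting $\theta\to1/m$ and $\varepsilon\to0$ in \eqref{bound}, we obtain
\[ A_E(w)\le\lambda\tau. \]
Since $-D$ is nef, every rational $\lambda>0$ is allowed, and $b)$ follows.

If $-D$ is ample, some $\lambda<0$ is allowed too. If moreover $\eta\notin V'$, there is $gt^d\in R$ with $d>0$ such that $\dv(g)+dH$ contains $V'$ but not $\eta$. Then $gh^d$ is a unit at $\eta$, so
\[ d\tau=w(\bar g\,t^d)\ge\chi(\bar g\,t^d)\ge v'(g)+d\,v'(H)>0. \]
This gives $c)$.
\end{proof}

\section{Divisorial results}\label{divisorial}

In this section $(X,\Delta)$ is lc and $f:X\to Z$ is a contraction such that $-(K_X+\Delta)$ is $f$-nef. We use two results on resolution. A reduced, separated, excellent noetherian scheme of dimension at most three is the target of a proper birational morphism from a regular scheme \cite[Theorem 1.1]{cp}. On a regular scheme of this kind, the total transform of any divisor can be given simple normal crossings by blow-ups with regular centres lying over it \cite{cjs}.

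\begin{prop}\label{smaller}
Let $z\in Z$ satisfy \eqref{R}, and let $V,V'$ be lc centres meeting $f^{-1}(z)$. There is an lc centre $V''\subseteq V$ with $z\in f(V'')\subseteq f(V')$. If $-(K_X+\Delta)$ is $f$-ample, we can achieve $V''\subseteq V\cap V'$.
\end{prop}

\begin{proof}
Let $E$ be an lc place with centre $V$, and let $\omega$, $D$ and $m$ be as in Section \ref{disc}. Let $S$ be a regular integral scheme with function field $k(E)$ which is proper over $V\times_Z\Spec\cO_{Z,z}$. The residues $\bar\sigma$ of the local equations of $mD$ define a Cartier divisor $m\Gamma$ on $S$. Put
\[ \Theta:=\Gamma-\dv(\Res_E\omega). \]
By Proposition \ref{order}, $ii)$, the coefficient of $\Theta$ along a prime divisor $F$ is $1-A_E(\ord_F)$. By Lemma \ref{adj} it is at most $1$.

We can choose $E$ and $S$ so that $\Theta$ has simple normal crossing support. Suppose first that $Y\to X$ is a log resolution, and let $K_Y+\Delta_Y$ be the pull-back of $K_X+\Delta$. Then $V$ is the image of a component of an intersection of divisors with coefficient $1$ in $\Delta_Y$. After blowing up this component, we may take for $E$ a divisor on $Y$. Then $S=E\times_Z\Spec\cO_{Z,z}$ will do, because $\Theta=(\Delta_Y-E)|_S$ by adjunction. If instead $\dim X-\dim\overline{\{z\}}\le4$, take any $E$. A model of $k(E)$ proper over $V\times_Z\Spec\cO_{Z,z}$ has dimension at most three, and the results just quoted apply.

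Apply Theorem \ref{val} to $E$ and an lc place $E'$ with centre $V'$, obtaining $w$ and $\eta$. By properness, $w$ is centred at a point $\zeta\in S$ over $\eta$. Choose a $p$-basis $y$ adapted to $\cO_{S,\zeta}$, beginning with regular parameters $y_1,\dots,y_d$ such that $\Theta=\sum_{i\le d}\theta_i\dv(y_i)$ near $\zeta$. Write $\Res_E\omega=J\omega_y$. Near $\zeta$ we have $\dv(\omega_y)=-\sum_{i\le d}\dv(y_i)$, so
\begin{equation}\label{monomial}
J^m/\bar\sigma=(\text{unit})\cdot\prod_{i\le d}y_i^{m(1-\theta_i)}.
\end{equation}
Since $\ell_w(J\omega_y)\ge w(J)$, it follows that
\[ 0\ \ge\ A_E(w)\ \ge\ \sum_{i\le d}(1-\theta_i)\,w(y_i). \]
All $w(y_i)$ with $i\le d$ are positive and all $\theta_i$ are at most $1$. Hence $A_E(w)=0$ and $\theta_1=\dots=\theta_d=1$.

We claim that $V'':=\overline{\{\eta\}}$ is an lc centre. If $d=0$, then $V''=V$. Otherwise let $F$ be the divisor of $k(E)$ given by the order function of $\cO_{S,\zeta}$. The form $\omega_y$ has a simple pole along $F$, so $A_E(\ord_F)=0$ by \eqref{monomial}. Lemma \ref{adj} now provides an lc place centred at $\eta$. The remaining assertions are parts $a)$ and $c)$ of Theorem \ref{val}.
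\end{proof}

We can now prove Theorem \ref{3}, together with two complements.

\begin{theorem}\label{final}
Let $z\in Z$ lie on some $f$-centre and satisfy \eqref{R}.
\begin{itemize}
\item[i)] If $W,W'$ are $f$-centres, every irreducible component of $W\cap W'$ through $z$ is an $f$-centre.
\item[ii)] There is a smallest $f$-centre through $z$, and it is geometrically unibranch at $z$.
\item[iii)] If $-(K_X+\Delta)$ is $f$-ample, there is a smallest lc centre meeting $f^{-1}(z)$.
\end{itemize}
\end{theorem}

\begin{proof}
$i)$ The generic point $z'$ of such a component again satisfies \eqref{R}. Proposition \ref{smaller}, applied at $z'$, gives an $f$-centre which contains $z'$ and lies in $W\cap W'$. Being irreducible, it equals $\overline{\{z'\}}$.

$ii)$ Let $W$ be an $f$-centre through $z$ of least dimension. By $i)$ it is contained in every other one. Suppose that $W$ is not geometrically unibranch at $z$. Then the strict henselization of $\cO_{W,z}$ has at least two minimal primes \cite[18.8.15]{ega}. So there is a connected affine \'etale neighbourhood $(Z_1,z_1)\to(Z,z)$ such that two distinct irreducible components $W_1,W_2$ of $W\times_ZZ_1$ pass through $z_1$.

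As $Z$ is normal, $Z_1$ is a variety. The scheme $X_1:=X\times_ZZ_1$ is normal, and $f_1:X_1\to Z_1$ satisfies $f_{1*}\cO_{X_1}=\cO_{Z_1}$ by flat base change. Hence $X_1$ is a variety and $f_1$ is a contraction. Log discrepancies are \'etale local, cf.\ \cite[2.14, 2.15]{kollar}: the pulled back pair is lc, and its lc centres are the irreducible components of the preimages of lc centres. Since an lc centre maps properly onto its image in $Z$, the $f_1$-centres are then the irreducible components of the preimages of $f$-centres. Relative nefness and \eqref{R} are inherited by $f_1$ and $z_1$.

By $i)$, a component of $W_1\cap W_2$ through $z_1$ is an $f_1$-centre. The closure of its image in $Z$ is an $f$-centre through $z$ of dimension less than $\dim W$, a contradiction.

$iii)$ Let $V$ have least dimension among the lc centres meeting $f^{-1}(z)$. For any other such centre $V'$, Proposition \ref{smaller} gives one inside $V\cap V'$. It must be $V$, so $V\subseteq V'$.
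\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
Take $f=\mathrm{id}_X$. Every point of $X$ satisfies \eqref{R}. As $X$ is noetherian, any intersection of lc centres is a finite one, so the first assertion follows from Theorem \ref{final}, $i)$ by induction. A minimal lc centre $W$ is the smallest lc centre through each of its points. By Theorem \ref{final}, $ii)$ it is geometrically unibranch. Its normalization is therefore finite, surjective and radicial, that is, a universal homeomorphism.
\end{proof}

\end{document}
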